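\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\eb}{\mathbf e}
\newcommand{\tb}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\Hilb}{\operatorname{Hilb}}

\begin{document}

\title{Almost Gorenstein normal edge rings and their $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hatasa and Matsushita determined the bipartite graphs with almost Gorenstein edge rings. We extend this classification to all graphs whose edge rings are normal. As a consequence, if the $h$-polynomial of an almost Gorenstein normal edge ring has degree $s\ge2$, then it becomes palindromic after correcting the coefficients of $t$ and $t^{(s-1)/2}$. The second correction has no bipartite counterpart, and it is needed for every odd $s\ge5$.
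\end{abstract}

\maketitle

\section{Introduction}

Goto, Takahashi, and Taniguchi (\cite{GTT}) call a Cohen--Macaulay graded ring almost Gorenstein when it sits inside a shift of its canonical module with a quotient that is zero or Ulrich. For standard graded domains, Higashitani (\cite{Hig}) expressed this property through the $h$-vector and the Cohen--Macaulay type. For rings attached to combinatorial objects, one would like to read it off from the object itself.

We consider this problem for the edge ring $\kk[G]=\kk[t_ut_v:\{u,v\}\in E(G)]$ of a finite simple graph $G$ over a field $\kk$. Answers are known in the following cases:
\begin{itemize}
\item $G$ is complete multipartite (\cite{HigMat});
\item $G$ is a union of odd cycles glued at one vertex (\cite{HS,BHS});
\item $G$ is bipartite (\cite{HM}, extending \cite{HKM}).
\end{itemize}
The last result, due to Hatasa and Matsushita, is the starting point of this paper. All of these rings are normal. In general, $\kk[G]$ is normal exactly when each component of $G$ satisfies the \textit{odd cycle condition}: any two vertex-disjoint odd cycles are joined by an edge (\cite{OH98,SVV}).

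We complete the classification for normal edge rings. Call a connected graph $G$ satisfying the odd cycle condition \textit{essential} if, for every vertex $v$,
\begin{enumerate}[label=(E\arabic*)]
\item $G\setminus v$ is not bipartite, and
\item $G[V(D)\cup\{v\}]$ is not bipartite for any component $D$ of $G\setminus v$.
\end{enumerate}
Every normal edge ring is a tensor product of edge rings of bipartite graphs and essential graphs (Proposition~\ref{prop:reduction}). In view of \cite[Theorem~1.1]{HM} and the results of \cite{MM} on tensor products, only essential graphs remain to be treated.

For a nonempty independent set $T$, let $B(T)$ be the graph on $T\cup N_G(T)$ formed by the edges meeting $T$. As in \cite{OH98}, $T$ is \textit{fundamental} if $B(T)$ is connected and the possibly empty graph $G\setminus(T\cup N_G(T))$ has no bipartite component. A fundamental set $T$ is \textit{tight} if
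\[
|N_G(T)|-|T|=\begin{cases}2,&T\cup N_G(T)=V(G),\\ 1,&\text{otherwise}.\end{cases}
\]
A vertex is \textit{dominating} if it is adjacent to all other vertices. By a \textit{corona} we mean an odd cycle with one pendant edge added at each of its vertices. We call a fundamental set $T$ \textit{exceptional} if it has one of the following types:
\begin{enumerate}[label=(\alph*)]
\item $T=\{x\}$, and $x$ is dominating;
\item $T=\{x\}$, the vertex $x$ has degree three, and $G\setminus(T\cup N_G(T))$ is a corona;
\item $G$ has ten vertices, $T\cup N_G(T)=V(G)$, and $T$ consists of three vertices of degree three with a common neighbor.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $G$ be an essential graph with $n$ vertices. Then $\kk[G]$ is almost Gorenstein precisely in the following two cases:
\begin{enumerate}
\item $n$ is even, and every fundamental set of $G$ is tight or exceptional.
\item There is a vertex $v$ such that $G\setminus v$ is a corona, and either $n=7$ or $v$ is dominating.
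\end{enumerate}
\end{thm}

The proof shows that $\kk[G]$ is Gorenstein exactly when $n$ is even and all fundamental sets are tight. When no graph $G\setminus v$ has a bipartite component, this is the criterion of Ohsugi and Hibi (\cite[Theorem~2.1]{OH06}).

Our second result describes the $h$-vectors. For bipartite graphs it holds with $p=0$ by \cite[Corollary~3.3]{HM}.

\begin{thm}\label{thm:h}
Suppose that $\kk[G]$ is normal and almost Gorenstein, and that its $h$-polynomial $h(t)=\sum_{i=0}^sh_it^i$ has degree $s\ge2$. Then there are integers $p,q\ge0$, with $p=0$ if $s$ is even, such that
\[
h(t)+qt+pt^{(s-1)/2}
\]
is palindromic and $\kk[G]$ has Cohen--Macaulay type $1+(s-2)q+p$. In particular,
\[
h_i=h_{s-i}\qquad\bigl(0\le i\le s/2,\ \ i\ne1,\ \ i\ne(s-1)/2\bigr).
\]
\end{thm}

For every odd $s\ge5$, the equality can fail at both excluded indices (Example~\ref{ex:corona}).

The argument of \cite{HM} counts the multiples of the degree-one elements of the cokernel of $\kk[G]$ in its shifted canonical module. For non-bipartite graphs this cokernel can be a nonzero Ulrich module with no element of degree one (Example~\ref{ex:petersen}), so we take another route. We fix an interior lattice point of least degree in the edge cone. We show that, for an almost Gorenstein ring, the facets at lattice distance at least two from this point are simplicial and pairwise non-adjacent. We then classify such facets. Normality is used throughout, and non-normal edge rings are not classified here (Remark~\ref{rem:nonnormal}).

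Section~\ref{sec:pre} collects background and reduces the problem to essential graphs. Section~\ref{sec:main} contains the proofs and the examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Almost Gorenstein graded rings}

Let $R$ be a standard graded Cohen--Macaulay domain of dimension $d$ over $\kk$. We write $\omega_R$ for its canonical module, $-a(R)$ for the least degree occurring in $\omega_R$, and $r(R)$ for its Cohen--Macaulay type. The $h$-polynomial $h(t)=(1-t)^d\Hilb_R(t)$ has degree $s=d+a(R)$. The symbols $\mu$ and $e$ denote the minimal number of generators and the multiplicity of a module.

\begin{defi}[{\cite[Definition~1.5]{GTT}}]
The ring $R$ is \textit{almost Gorenstein} if the cokernel $C$ of some degree-preserving injection $R\to\omega_R(-a(R))$ is zero or satisfies $\mu(C)=e(C)$.
\end{defi}

\begin{prop}[{\cite[Section~2]{Hig}}]\label{prop:C}
The cokernel $C$ of any degree-preserving injection $R\to\omega_R(-a(R))$ satisfies
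\[
\mu(C)=r(R)-1,\qquad (1-t)^d\Hilb_C(t)=t^sh(1/t)-h(t).
\]
In particular, almost Gorensteinness can be tested on any one such injection.
\end{prop}

\begin{prop}[{\cite[Corollaries~1.5 and~3.10]{MM}}]\label{prop:tensor}
Let $R_1$ and $R_2$ be standard graded Cohen--Macaulay domains. If neither is a polynomial ring, then $R_1\otimes_\kk R_2$ is almost Gorenstein if and only if both are Gorenstein. If $R_2$ is a polynomial ring, then $R_1\otimes_\kk R_2$ is almost Gorenstein if and only if $R_1$ is.
\end{prop}

\subsection{Normal edge rings}\label{subsec:edge}

We identify an edge $\{u,v\}$ with the vector $\eb_u+\eb_v\in\ZZ^{V(G)}$. For a set $U$ of vertices, put $z(U):=\sum_{u\in U}z_u$ and $\one_U:=\sum_{u\in U}\eb_u$, and let $\one:=\one_{V(G)}$. The graph obtained by deleting an edge $b$ is denoted by $G-b$.

The vertex splitting in the next proof is the one used in \cite[Example~3.5]{HM}.

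\begin{prop}\label{prop:reduction}
A normal edge ring is isomorphic to a tensor product of edge rings of bipartite graphs and essential graphs.
\end{prop}
\begin{proof}
We use induction on the number of edges. We may assume that $G$ is connected and is neither bipartite nor essential.

Suppose that $G\setminus v$ has a bipartition $X\sqcup Y$. Replace $v$ by a vertex $v'$ joined to $N_G(v)\cap Y$ and a vertex $v''$ joined to $N_G(v)\cap X$. The resulting graph $G'$ is bipartite, and its edges lie in the hyperplane $z(X)+z_{v'}=z(Y)+z_{v''}$. The linear map that adds the coordinates $z_{v'}$ and $z_{v''}$ is injective on this hyperplane. Hence $\kk[G]\cong\kk[G']$.

Otherwise (E2) fails for some $v$ and $D$. Put $G_1:=G[V(D)\cup\{v\}]$ and $G_2:=G\setminus V(D)$. The spans of $E(G_1)$ and $E(G_2)$ meet inside $\RR\eb_v$, and the first does not contain $\eb_v$ because $G_1$ is bipartite. Thus $\kk[G]\cong\kk[G_1]\otimes_\kk\kk[G_2]$. The graph $G_2$ is connected and satisfies the odd cycle condition, so induction applies.
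\end{proof}

An essential graph has the following further property:
\begin{enumerate}[label=(E3)]
\item for every edge $b$, the graph $G-b$ has no bipartite component.
\end{enumerate}
This follows from (E2) if $b$ is a bridge, and from (E1) if it is not. In particular, all vertices have degree at least two.

Now let $G$ be a connected non-bipartite graph satisfying the odd cycle condition. Put $V:=V(G)$, $n:=|V|$, and
\[
S:=\ZZ_{\ge0}E(G),\qquad \cC:=\RR_{\ge0}E(G),\qquad \Lambda:=\ZZ E(G)=\{z\in\ZZ^V:z(V)\text{ is even}\}.
\]
The degree of $z\in\Lambda$ is $z(V)/2$. The ring $\kk[G]$ is Cohen--Macaulay of dimension $n$, and $S=\cC\cap\Lambda$. Its canonical module is spanned by the monomials with exponents in
\[
\Omega:=\Lambda\cap\operatorname{int}(\cC)
\]
(\cite[Theorem~6.3.5]{BH}). We call $z\in\Omega$ \textit{minimal} if $z-b\notin\Omega$ for every edge $b$. The minimal points correspond to the minimal generators of the canonical module.

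A pair $(T,N)$ of disjoint subsets of $V$ is \textit{admissible} if $N\ne\emptyset$ and $N_G(T)\subset N$. For such a pair, set
\[
\ell_{T,N}(z):=\begin{cases}\bigl(z(N)-z(T)\bigr)/2,&T\cup N=V,\\ z(N)-z(T),&\text{otherwise}.\end{cases}
\]
This form maps $\Lambda$ onto $\ZZ$ and takes values in $\{0,1,2\}$ on the edges. Hence $\ell_{T,N}\ge1$ on $\Omega$. Taking $(T,N)=(\emptyset,\{v\})$, we see that points of $\Omega$ have positive coordinates.

\begin{prop}[{\cite[Theorem~1.7]{OH98}}]\label{prop:facets}
The facets of $\cC$ are defined by the forms $\ell_{T,N}$ for the following pairs: $(T,N_G(T))$ with $T$ fundamental, and $(\emptyset,\{v\})$ where $G\setminus v$ has no bipartite component.
\end{prop}

Let $F$ be a facet with pair $(T,N)$, and write $\ell_F:=\ell_{T,N}$. Let $B$ be the connected bipartite graph on $T\cup N$ formed by the edges meeting $T$, and put $H:=G\setminus(T\cup N)$. We call $(T,N,B,H)$ the \textit{data} of $F$. By the odd cycle condition, $H$ is either empty, or connected and non-bipartite. The set of edges lying in $F$ is $E(F):=E(B)\cup E(H)$. Every other edge joins a vertex of $N$ to a vertex of $N\cup V(H)$.

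A \textit{base} of $F$ is the edge set of a spanning tree of $B$ together with, if $H\ne\emptyset$, that of a connected spanning subgraph of $H$ having exactly one cycle, of odd length. A base is a $\ZZ$-basis of $\Lambda\cap\ker\ell_F$. Indeed, it has $n-1$ elements, and its two parts generate the two summands of
\[
\Lambda\cap\ker\ell_F=\{z\in\ZZ^{T\cup N}:z(T)=z(N)\}\oplus\{z\in\ZZ^{V(H)}:z(V(H))\text{ is even}\}.
\]

\section{Characterization and consequences}\label{sec:main}

\subsection{Key lemmas}

In this subsection, $G$ is essential and $R:=\kk[G]$. Fix $\tau\in\Omega$. The \textit{height} of a facet $F$ is the positive integer $\ell_F(\tau)$.

We start by coning a boundary triangulation with $\tau$. This is a standard device of Ehrhart theory (\cite{BM,Sta}), and we use it in the half-open form of \cite{KV}. Let $\Delta$ be the set of maximal simplices of a triangulation of the boundary of the polytope $\operatorname{conv}E(G)$, with vertices in $E(G)$. We regard each $A\in\Delta$ as a set of $n-1$ edges, so that $A\cup\{\tau\}$ is a basis of $\RR^V$. Choose $\xi\in\RR^V$ whose coordinates $\xi^A_b$ $(b\in A)$ in these bases are all nonzero. Let $\Pi_A$ be the finite set of points
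\[
\epsilon\tau+\sum_{b\in A}\lambda_bb\in\Lambda\qquad\text{with}\quad 0<\epsilon<1,\quad
\lambda_b\in\begin{cases}[0,1),&\xi^A_b>0,\\ (0,1],&\xi^A_b<0,\end{cases}
\]
and put $\Pi:=\bigcup_{A\in\Delta}\Pi_A$.

\begin{lem}\label{lem:box}
We have
\begin{equation}\label{eq:decomp}
\Omega\setminus(\tau+S)=\bigsqcup_{A\in\Delta}\ \bigsqcup_{z\in\Pi_A}(z+\ZZ_{\ge0}A).
\end{equation}
If $\tau$ has least degree in $\Omega$, then $R$ is almost Gorenstein if and only if every point of $\Pi$ is minimal.
\end{lem}
\begin{proof}
Every line parallel to $\tau$ meets the boundary of $\cC$ exactly once. So the cones $\RR\tau+\RR_{\ge0}A$ cover $\RR^V$ and have disjoint interiors. Given $z\in\Lambda$, exactly one of them contains $z+\eta\xi$ for all small $\eta>0$. That is, there is exactly one $A\in\Delta$ such that $z=\epsilon\tau+\sum_{b\in A}\lambda_bb$ with all $\lambda_b\ge0$, and with $\lambda_b>0$ whenever $\xi_b^A<0$. Since $z-\epsilon\tau$ is on the boundary of $\cC$, we have $z\in\Omega$ if and only if $\epsilon>0$, and $z\in\tau+S$ if and only if $\epsilon\ge1$. This proves \eqref{eq:decomp}.

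If $\tau$ has least degree, then $1\mapsto\tb^\tau$ defines an injection as in Proposition~\ref{prop:C}. By \eqref{eq:decomp}, its cokernel satisfies
\begin{equation}\label{eq:hilbC}
\Hilb_C(t)=\frac{\sum_{z\in\Pi}t^{\deg z-\deg\tau}}{(1-t)^{n-1}},
\end{equation}
so $e(C)=|\Pi|$. On the other hand, $\mu(C)$ is the number of minimal points other than $\tau$, and these all lie in $\Pi$ by \eqref{eq:decomp}.
\end{proof}

\textit{For the rest of this subsection, $R$ is almost Gorenstein and $\tau$ has least degree in $\Omega$.} Lemma~\ref{lem:box} then applies to every choice of $\Delta$ and $\xi$. Varying these choices gives the following.

\begin{lem}\label{lem:point}
Let $A$ be a base of a facet $F$ of height $a\ge2$, and let $b_0\in A$. Then there is a minimal point
\[
z=\frac ja\,\tau+\sum_{b\in A}\lambda_bb
\]
such that $j$ is a positive integer, $\lambda_b\ge1/a$ for all $b\in A$, and $\lambda_{b_0}=1-1/a$.
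\end{lem}
\begin{proof}
We may choose $\Delta$ with $A\in\Delta$: restrict to the boundary the regular triangulation given by weights that vanish on $A$ and are positive and generic elsewhere. We may also prescribe the signs of the coordinates $\xi^A_b$ freely.

Take $y\in\Lambda$ with $\ell_F(y)=1$. Then $ay-\tau=\sum_{b\in A}r_bb$ with $r_b\in\ZZ$. For $1\le j<a$, the point
\[
z_j:=\frac ja\,\tau+\sum_{b\in A}\Bigl(\frac{jr_b}a-\Bigl\lfloor\frac{jr_b}a\Bigr\rfloor\Bigr)b
\]
lies in $\Lambda$. It belongs to $\Pi_A$ when all $\xi_b^A$ are positive, so it is minimal.

Suppose that $a$ divides $jr_b$ for some such $j$ and some $b$. If we make only $\xi^A_b$ negative, then $\Pi_A$ contains $z_j+b$. This point is not minimal, contrary to Lemma~\ref{lem:box}. Hence every $r_b$ is prime to $a$, and we can take $z=z_j$ with $jr_{b_0}\equiv-1\pmod a$.
\end{proof}

\begin{lem}\label{lem:simplex}
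If $F$ is a facet of height $a\ge2$, then $E(F)$ is a base of $F$.
\end{lem}
\begin{proof}
Suppose not. Then $B$ contains a cycle, or $H$ contains two cycles. The union of two distinct cycles with at least two common vertices contains an even cycle. Moreover, $H$ is an induced subgraph, so it satisfies the odd cycle condition. Therefore $E(F)$ contains a set $Z$ of one of three forms: an even cycle, two odd cycles with exactly one common vertex, or two disjoint odd cycles with one edge joining them.

Alternating signs along the corresponding closed even walk give a relation $\sum_{b\in Z}c_bb=0$. Here $c_b=\pm1$ on the cycles, and we may assume that $c_b=2$ on the joining edge, if there is one. Choose distinct cycle edges $f,b_0\in Z$ with $c_f=c_{b_0}=1$. The graph $Z\setminus\{f\}$ is connected, and has either no cycle or a single cycle, which is odd. So it lies in a base $A$.

Take $z$ as in Lemma~\ref{lem:point}, and put $c_b:=0$ for $b\notin Z$. Adding $1/a$ times the relation gives
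\[
z=\frac ja\,\tau+\frac1af+\sum_{b\in A}\Bigl(\lambda_b+\frac{c_b}a\Bigr)b.
\]
All coefficients are non-negative, and that of $b_0$ is $1$. Thus $z-b_0\in\Omega$, a contradiction.
\end{proof}

Two facets are \textit{adjacent} if they meet in a face of dimension $n-2$.

\begin{lem}\label{lem:adjacent}
Two facets of height at least two are never adjacent.
\end{lem}
\begin{proof}
Let $F$ and $F'$ be adjacent, with heights $a,a'\ge2$. By Lemma~\ref{lem:simplex}, their edge sets are bases $Q\cup\{b\}$ and $Q\cup\{b'\}$. Both $\ell_F(b')$ and $\ell_{F'}(b)$ equal the index $m$ of $\ZZ(Q\cup\{b,b'\})$ in $\Lambda$. Hence $m\le2$, and
\[
\tau=\frac am\,b'+\frac{a'}m\,b+\sum_{f\in Q}\gamma_ff
\]
for some $\gamma_f\in\RR$.

For $f\in Q$, let $\ell$ be the form of the facet other than $F$ that contains $E(F)\setminus\{f\}$. Then $0<\ell(\tau)=(a/m)\ell(b')+\gamma_f\ell(f)$, with $\ell(b')\le2$ and $\ell(f)\ge1$. So $m\gamma_f>-2a$. By symmetry $m\gamma_f>-2a'$, and therefore
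\begin{equation}\label{eq:gamma}
m\gamma_f>-(a+a').
\end{equation}

Apply Lemma~\ref{lem:point} to $F$ with $b_0=b$, and put $\eta:=m/(aa')$. Since $\eta\tau=b'/a'+b/a+\sum_f\eta\gamma_ff$, the resulting minimal point $z$ satisfies
\begin{equation}\label{eq:zb}
z-b=\frac{j'}{a'}\,\tau+\frac1{a'}\,b'+\sum_{f\in Q}(\lambda_f+\eta\gamma_f)f,\qquad j':=\frac{ja'-m}a\ge0.
\end{equation}
The number $j'=\ell_{F'}(z-b)$ is an integer. So $a'(z-b)-j'\tau$ lies in $\Lambda\cap\ker\ell_{F'}=\ZZ E(F')$, and $\lambda_f+\eta\gamma_f\in\frac1{a'}\ZZ$. By \eqref{eq:gamma},
\[
\lambda_f+\eta\gamma_f>\frac1a-\frac{a+a'}{aa'}=-\frac1{a'},
\]
and hence $\lambda_f+\eta\gamma_f\ge0$. If $j'=0$, then $z-b\in\ZZ E(F')$, although the coefficient of $b'$ in \eqref{eq:zb} is not an integer. Thus $j'>0$, and \eqref{eq:zb} gives $z-b\in\Omega$, a contradiction.
\end{proof}

Let $F$ be a facet of height $a\ge2$ with data $(T,N,B,H)$. We use Lemma~\ref{lem:adjacent} in the following form.
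\begin{enumerate}[label=$(*)$]
\item Let $b\in E(F)$. If $(T',N')$ is admissible and $\ell_{T',N'}$ vanishes on $E(F)\setminus\{b\}$ and on some edge outside $E(F)$, then $\ell_{T',N'}(\tau)=1$.
\end{enumerate}
Indeed, these edges span a hyperplane, so $\ell_{T',N'}$ defines a facet adjacent to $F$.

We first apply $(*)$ to the edges of $B$, which is a tree by Lemma~\ref{lem:simplex}. For $b\in E(B)$, let $U=U_b$ be the vertex set of the component of $B-b$ containing the endpoint of $b$ that lies in $T$. Put $\sigma(b):=\tau(N\cap U)-\tau(T\cap U)$. Then
\begin{equation}\label{eq:tauv}
\tau_v=\tau(N)-\tau(T)-\sum_{b\in E(B),\ v\in b}\sigma(b)\qquad(v\in N).
\end{equation}

Say that $b$ is of the \textit{first kind} if some edge joins $N\cap U$ to $(N\cap U)\cup V(H)$. In this case $(*)$ applies to $(T\setminus U,N\setminus U)$.

Otherwise $b$ is of the \textit{second kind}. Then some edge joins $N\cap U$ to $N\setminus U$, since $G[U]$ cannot be a bipartite component of $G-b$. So $(*)$ applies to
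\[
\bigl((T\setminus U)\cup(N\cap U),\ (N\setminus U)\cup(T\cap U)\bigr).
\]
We obtain the following values of $\sigma(b)$:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
&\tau(N)-\tau(T)&\text{first kind}&\text{second kind}\\\hline
H=\emptyset&2a&2a-1&a-1\\
H\ne\emptyset&a&a-1&(a-1)/2
\end{array}
\end{equation}

\begin{lem}\label{lem:spanning}
Let $F$ be a facet of height $a\ge2$ with $H=\emptyset$. Then one of the following holds:
\begin{enumerate}
\item Every vertex of $N$ is a leaf of $B$, and so $T$ consists of one dominating vertex.
\item One vertex of $N$ has degree three in $B$ and the others are leaves of $B$. Moreover, each of the three vertices $x\in T$ has degree $\tau_x+2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v\in N$. The components of $B\setminus v$ cannot be grouped into two possibly empty vertex sets $W_1,W_2$ with $N\cap W_1$ and $N\cap W_2$ independent. Otherwise $G\setminus v$ would be bipartite, with classes $(N\cap W_1)\cup(T\cap W_2)$ and $(T\cap W_1)\cup(N\cap W_2)$, contrary to (E1).

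Suppose that $v$ lies on $k_1$ edges of the first kind and $k_2$ of the second kind. By the preceding observation, $k_1\ge1$ or $k_2\ge3$. By \eqref{eq:tauv} and \eqref{eq:table},
\[
1\le\tau_v=2a-k_1(2a-1)-k_2(a-1).
\]
So either $(k_1,k_2)=(1,0)$, or $(k_1,k_2)=(0,3)$ and $a=2$. In both cases $\tau_v=1$.

Assume that (i) fails. Take $v$ with $(k_1,k_2)=(0,3)$, and let $U_1,U_2,U_3$ be the vertex sets of the components of $B\setminus v$. Suppose there is another such vertex $v'$, say in $U_1$. Then $U_2\cup U_3$ lies in one component of $B\setminus v'$, so $N\cap(U_2\cup U_3)$ is independent. This contradicts the observation, with $W_1=U_1$ and $W_2=U_2\cup U_3$.

Thus each $U_i$ consists of one vertex $x\in T$ and $d_G(x)-1$ leaves, where $d_G$ denotes the degree. Now \eqref{eq:table} gives $d_G(x)-1-\tau_x=1$.
\end{proof}

\begin{lem}\label{lem:nonspanning}
Let $F$ be a facet of height $a\ge2$ with $H\ne\emptyset$. Then $a=2$, the graph $H$ is an odd cycle $O$ with exactly $\tau_c$ leaves added at each vertex $c$ of $O$, and $\tau$ equals $1$ on these leaves. Moreover, one of the following holds:
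\begin{enumerate}
\item $T=\emptyset$, $N=\{v\}$, and $\tau_v=2$.
\item $T=\{x\}$, the vertex $x$ has degree $\tau_x+2$, and $\tau$ equals $1$ on $N$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:simplex}, $H$ consists of an odd cycle $O$ and trees rooted at the vertices of $O$. Call a vertex of $H$ \textit{attached} if it has a neighbor in $N$. Some vertex is attached because $G$ is connected, and every leaf of $H$ is attached by (E3). If $T_1,N_1\subset V(H)$ are disjoint and $N_H(T_1)\subset N_1$, then $(T\cup T_1,N\cup N_1)$ is admissible. Hence
\begin{equation}\label{eq:ineq}
a+\tau(N_1)-\tau(T_1)\ge1.
\end{equation}

\smallskip\noindent\textit{Step 1: the rooted trees.}
Let $y$ be a vertex of $H$ outside $O$, and let $b$ be the edge to its parent. Let $D_y$ consist of $y$ and its descendants. Split it as $D_y^0\sqcup D_y^1$ according to the parity of the distance from $y$, with $y\in D_y^0$. Put $\sigma_y:=\tau(D_y^0)-\tau(D_y^1)$.

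If $D_y^1$ contains an attached vertex, then $(*)$ applies to $(T\cup D_y^1,N\cup D_y^0)$ and gives $\sigma_y=1-a$.

Otherwise some edge joins $N$ to $N\cup(V(H)\setminus D_y)$. For if not, $T\cup N\cup D_y$ would be the vertex set of a bipartite component of $G-b$. So $(*)$ applies to $(D_y^1,D_y^0)$ and gives $\sigma_y=1$. In particular, $\tau_y=\sigma_y=1$ for a leaf $y$.

We claim that at most one vertex of $H$ outside $O$ is not a leaf. If there is such a vertex, choose one, $y$, all of whose children are leaves. Then $\sigma_y=1-a$. If $y'$ were a second choice, then $D_y\cap D_{y'}=\emptyset$, and \eqref{eq:ineq} for $(D_y^1\cup D_{y'}^1,D_y^0\cup D_{y'}^0)$ would give $2-a\ge1$. So $y$ is unique, and every other non-leaf outside $O$ is an ancestor of $y$.

Suppose that the parent $w$ of $y$ is not on $O$. Its other children are leaves, say $k$ of them. Apply \eqref{eq:ineq} with $N_1=\{y,w\}$ and $T_1$ the set of leaves adjacent to $y$ or $w$. This gives $\tau_w\ge k$. Hence $\sigma_w=\tau_w-k+a-1$ is positive, so $D_w^1$ has no attached vertex and $\sigma_w=1$. But then $k=0$ and $\sigma_w=\tau_w+a-1\ge2$. This contradiction proves the claim.

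\smallskip\noindent\textit{Step 2: the cycle.}
For an edge $b$ of $O$, let $D_b^0\sqcup D_b^1$ be the bipartition of the tree $H-b$, with both ends of $b$ in $D_b^0$. Put $\theta_b:=\tau(D_b^0)-\tau(D_b^1)$.

If $D_b^1$ contains an attached vertex, then $(*)$ applies to $(T\cup D_b^1,N\cup D_b^0)$ and gives $\theta_b=2-a\le0$. Otherwise $N$ contains an edge, since $G-b$ is not bipartite. Then $(*)$ applies to $(D_b^1,D_b^0)$ and gives $\theta_b=1$.

Let $b,b'$ be the two edges of $O$ at a vertex $c$. The two bipartitions agree on the tree rooted at $c$. Since $O$ is odd, they are opposite on the rest of $H$. Therefore
\begin{equation}\label{eq:tauc}
\tau_c=\frac{\theta_b+\theta_{b'}}2+\sum_{y\text{ a child of }c}\sigma_y.
\end{equation}
If some child of $c$ is a leaf, it lies in $D_b^1\cap D_{b'}^1$, so $\theta_b=\theta_{b'}=2-a$. If not, the sum in \eqref{eq:tauc} is at most zero by Step~1, and $\tau_c\ge1$ forces $\theta_b=\theta_{b'}=1$. Thus $\theta_b$ is constant along $O$.

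The comparison of the bipartitions also shows that every vertex of $H$ lies in some $D_b^1$. As there is an attached vertex, we get $\theta_b=2-a$ for all $b$.

Let $\delta\in\{0,1\}$ be the number of non-leaves outside $O$. Apply \eqref{eq:ineq} with $T_1$ the set of leaves of $H$ and $N_1=V(H)\setminus T_1$. By \eqref{eq:tauc}, it reads
\[
a+|O|(2-a)+2\delta(1-a)\ge1.
\]
Since $|O|\ge3$, this forces $a=2$ and $\delta=0$. Now \eqref{eq:tauc} says that $\tau_c$ is the number of leaves at $c$.

\smallskip\noindent\textit{Step 3: the tree $B$.}
Since $a=2$ and $\sigma(b)$ is an integer, \eqref{eq:table} gives $\sigma(b)=1$ for all $b\in E(B)$. By \eqref{eq:tauv}, $\tau_v=2-d_B(v)$ for $v\in N$. So either $B$ is a single vertex and (i) holds, or every $v\in N$ is a leaf of $B$ with $\tau_v=1$. In the latter case $T=\{x\}$ and $2=a=|N|-\tau_x$.
\end{proof}

These restrictions determine $\tau$.

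\begin{lem}\label{lem:tau}
Either $\tau=\one$, or $\tau=\one+\eb_v$ for a vertex $v$ such that $G\setminus v$ is a corona.
\end{lem}
\begin{proof}
Suppose that $\tau_v\ge2$. By (E1) and the odd cycle condition, $G\setminus v$ has exactly one non-bipartite component. By (E2), both color classes of each other component contain a neighbor of $v$. From each bipartite component, put a class of least $\tau$-weight into $T$ and the other class into $N$. Also put $v$ into $N$.

By Proposition~\ref{prop:facets}, $(T,N)$ defines a facet with $H\ne\emptyset$, and its height is at least $\tau_v$. Since $v\in N$, case (i) of Lemma~\ref{lem:nonspanning} holds. Hence $\tau_v=2$, the graph $G\setminus v$ is an odd cycle $O$ with $\tau_c$ leaves at each vertex $c$, and $\tau$ equals $1$ on the leaves.

It remains to show that $\tau_c=1$ for all $c$ on $O$. If $\tau_c\ge2$, then the same description applies to $G\setminus c$. In particular, every vertex on a cycle of $G\setminus c$ has degree at least three. Take adjacent vertices $c',c''\ne c$ of $O$ and leaves $l',l''$ of $G\setminus v$ adjacent to them. Then $v,l',c',c'',l''$ is a cycle of $G\setminus c$, but $l'$ has degree two in $G$. This is a contradiction.
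\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\kk[G]$ is almost Gorenstein, and take $\tau\in\Omega$ of least degree.

If $\tau=\one$, then $n$ is even, and a fundamental set is tight exactly when its facet has height one. Every other fundamental set has type (a) or (c) by Lemma~\ref{lem:spanning}, or type (b) by Lemma~\ref{lem:nonspanning}. So (i) holds.

Otherwise, by Lemma~\ref{lem:tau}, $\tau=\one+\eb_v$ and $G\setminus v$ is a corona. Let $O$ be its cycle and put $k:=|O|$, so that $n=2k+1$. By (E3), $v$ is adjacent to all $k$ leaves. Assume that $k\ge5$ and that $v$ is not dominating. Extend $\{v\}$ to a maximal independent set $T=\{v\}\cup T'$. Then $T'$ is a nonempty set of vertices of $O$, and $|T'|\le(k-1)/2$. Each $c\in T'$ is linked to $v$ through its leaf, so $T$ is fundamental. Its facet has $H=\emptyset$ and height
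\[
\tfrac12\bigl((2k-|T'|)-(2+|T'|)\bigr)\ge\tfrac12(k-1)\ge2.
\]
But the leaf at $c\in T'$ has degree two in $B(T)$, contrary to Lemma~\ref{lem:spanning}. So (ii) holds.

Conversely, suppose that (i) or (ii) holds. Put $\tau:=\one$ in case (i) and $\tau:=\one+\eb_v$ in case (ii). Then $\tau\in\Lambda$. Put $s:=n-\deg\tau$. We first compute $\ell_F(\tau)$ for every facet $F$.

In case (i), the value is $n/2-1=s-1\ge1$ for type (a), and $2$ for types (b) and (c). It is $1$ for all other facets.

In case (ii), let $O$ and $k$ be as above, so that $s=k$. The facet with pair $(\emptyset,\{v\})$ has value $2$; we say that it has type (d). The other coordinate facets have value $1$. Let $T$ be a fundamental set.
\begin{itemize}
\item Suppose that $v\notin T\cup N_G(T)$. Then $v$ is not dominating, so $k=3$ and $T$ is a single vertex of $O$. In this case $H$ is a path, which is impossible.
\item Suppose that $v\in N_G(T)$. Since $T\cup N_G(T)$ meets $O$, the graph $H$ has no cycle and is therefore empty. So $T$ contains exactly one end of each pendant edge, and the value is $((k+2)-k)/2=1$.
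\item Suppose that $v\in T$. If $v$ is dominating, then $T$ has type (a) and the value is $k-1=s-1$. Otherwise $k=3$. Then either $T=\{v\}$ and $H=O$, or $|T|=2$ and $H=\emptyset$. The value is $1$ in both cases.
\end{itemize}

Thus $\tau\in\Omega$ in both cases, and every facet $F$ of height $a_F\ge2$ has one of the types (a)--(d). For each of these types, $E(F)$ is a base, and counting degrees gives
\[
\sum_{b\in E(F)}b=\tau+a_Fu_F
\]
with $u_F\in\Lambda$ as follows. Here $O$ is the cycle of the corona, and $w$ is the common neighbor in type (c).
\begin{equation}\label{eq:u}
\begin{array}{c|cccc}
\text{type}&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}\\\hline
a_F&s-1&2&2&2\\
u_F&2\eb_x&\one_O+\eb_x&\one_T+\eb_w&\one_O-\eb_v\\
\deg u_F&1&(s-1)/2&(s-1)/2&(s-1)/2
\end{array}
\end{equation}

We now apply Lemma~\ref{lem:box}. A simplex in a facet of height one contributes nothing to $\Pi$. For $A=E(F)$ as above, $\Pi_A$ contains exactly one point for each $\epsilon\in(0,1)\cap\frac1{a_F}\ZZ$, because $A$ is a base. These points are
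\begin{equation}\label{eq:points}
\tau+ju_F=\Bigl(1-\frac j{a_F}\Bigr)\tau+\frac j{a_F}\sum_{b\in E(F)}b\qquad(1\le j<a_F).
\end{equation}
Their degrees exceed $\deg\tau$, so $\tau$ has least degree in $\Omega$ by \eqref{eq:decomp}.

It remains to show that each $z=\tau+ju_F$ is minimal. Suppose that $z-b\in\Omega$ for an edge $b$. Then $z$ is at least $2$ at both ends of $b$.

In type (a) this is impossible, since only the coordinate $z_x$ exceeds $1$.

In types (b) and (d), $b$ is an edge of $O$. Let $D_b^0\sqcup D_b^1$ be the bipartition of $H-b$, with both ends of $b$ in $D_b^0$. Put $T':=T\cup D_b^1$, which is an independent set.

In type (c), $b=\{x,w\}$ with $x\in T$. Let $y,y'$ be the other two neighbors of $x$. If they were adjacent, then $T\setminus\{x\}$ would be a fundamental set of size two with five neighbors, neither tight nor exceptional. So $T':=(T\setminus\{x\})\cup\{y,y'\}$ is independent.

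In each of the last three types, the form $\ell:=\ell_{T',V\setminus T'}$ satisfies $\ell(\tau)=1$, $\ell(u_F)=0$, and $\ell(b)=1$. Hence $\ell(z-b)=0$, contradicting $z-b\in\Omega$. By Lemma~\ref{lem:box}, $\kk[G]$ is almost Gorenstein.
\end{proof}

In the proof above, $\Pi$ is empty exactly when all facets have height one. This gives the Gorenstein criterion stated after Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:h}]
If $\kk[G]$ is Gorenstein, take $p=q=0$. Otherwise, by Propositions~\ref{prop:tensor} and~\ref{prop:reduction}, it is a polynomial extension of the edge ring of a bipartite or essential graph. So we may assume that $G$ is such a graph. For bipartite $G$, \cite[Corollary~3.3]{HM} states that $q:=h_{s-1}-h_1$ is non-negative, that $h(t)+qt$ is palindromic, and that the type is $1+(s-2)q$.

Let $G$ be essential. Let $q$ be the number of dominating vertices and $p$ the number of facets of types (b), (c), and (d). The number $n-\deg\tau$ in the previous proof is the degree $s$ of $h(t)$. By \eqref{eq:u}, $p=0$ if $s$ is even. By \eqref{eq:hilbC}, \eqref{eq:u}, and \eqref{eq:points},
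\[
(1-t)^{n-1}\Hilb_C(t)=q(t+t^2+\cdots+t^{s-2})+pt^{(s-1)/2}.
\]
Proposition~\ref{prop:C} now gives $r(\kk[G])-1=e(C)=(s-2)q+p$ and
\[
t^sh(1/t)-h(t)=q(t-t^{s-1})+p\bigl(t^{(s-1)/2}-t^{(s+1)/2}\bigr).
\]
The last identity says that $h(t)+qt+pt^{(s-1)/2}$ is palindromic.
\end{proof}

\subsection{Examples}

We begin by recovering a known classification.

\begin{ex}[{\cite[Theorem~1.3]{HigMat}}]
Let $G$ be a complete multipartite graph on $n$ vertices that has at least four parts, or three parts each of size at least two. Then $G$ is essential, and its fundamental sets are its parts. It has no induced corona and no set of type (c). So $\kk[G]$ is almost Gorenstein if and only if $n$ is even and every part has size $1$ or $n/2-1$.
\end{ex}

The next example illustrates type (c). We claim no novelty for the two ten-vertex graphs in it; compare the discussion in \cite[Section~4]{HKM}.

\begin{ex}\label{ex:petersen}
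The Petersen graph is essential. Its fundamental sets are the five independent sets of size four, which are tight, and the ten vertex neighborhoods, which have type (c). Its edge ring is therefore almost Gorenstein with $s=5$, $q=0$, and $p=10$. The cokernel $C$ is generated in degree two.

Next, let $G$ be a wheel whose rim has odd length $m$. It is essential, and its fundamental sets are the hub and the maximal independent sets of the rim. Such an independent set is tight exactly when it has $(m-1)/2$ elements. This always holds for $m\le7$. For $m=9$ there are three further sets, all of type (c). For $m\ge11$ there is one of size $\lceil m/3\rceil$, which is neither tight nor exceptional. Hence $\kk[G]$ is almost Gorenstein if and only if $m\le9$.
\end{ex}

The last example shows that coronas of every size occur in both cases of Theorem~\ref{thm:main}, and that Theorem~\ref{thm:h} is sharp.

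\begin{ex}\label{ex:corona}
Let $k\ge3$ be odd, and let $H_k$ be the corona whose cycle has length $k$.

Adding a dominating vertex to $H_k$ gives an essential graph satisfying Theorem~\ref{thm:main}~(ii). Its edge ring is almost Gorenstein with $s=k$ and $p=q=1$, and has type $k$. For $k\ge5$ we get
\[
h_{s-1}=h_1+1,\qquad h_{(s+1)/2}=h_{(s-1)/2}+1.
\]
So the symmetry proved for bipartite graphs in \cite[Theorem~1.2]{HM} fails for normal edge rings in every odd degree $s\ge5$.

Now take the disjoint union of $H_k$ and a vertex $x$, and join all of its vertices to the three vertices of a new triangle. The resulting graph is essential and has $2k+4$ vertices. A fundamental set that is not of type (a) must contain $x$. It is either $\{x\}$, of type (b), or the union of $\{x\}$ and a maximal independent set of $H_k$, which is tight. So the edge ring is almost Gorenstein with $s=k+2$, $q=3$, and $p=1$.
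\end{ex}

\begin{rem}\label{rem:nonnormal}
Our results do not cover Cohen--Macaulay edge rings that are not normal. Lemma~\ref{lem:box} relies on normality, and Theorem~\ref{thm:main} does not hold as stated without the odd cycle condition. For instance, two triangles joined by a path of length two satisfy (E1) and (E2) and give a hypersurface ring. This graph has seven vertices and contains no corona.
\end{rem}

\end{document}
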